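\documentclass[12pt]{article}

\usepackage{amsmath,amssymb}
\usepackage{theorem}

\def\M{{\cal M}}
\def\MM{{\overline{\cal M}}}
\def\ocW{{\overline{\cal W}}}
\def\R{{\mathbb R}}
\def\C{{\mathbb C}}
\def\Z{{\mathbb Z}}
\def\L{{\cal L}}
\def\p{{\bf p}}
\def\ii{{\rm i}}
\def\d{\partial}
\def\hC{{\widehat C}}
\def\hu{{\widehat u}}
\def\Re{\operatorname{Re}}
\def\Im{\operatorname{Im}}
\def\qed{{\hfill $\diamond$}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}

\title{Kontsevich's forms as currents and the sharp regularity of Strebel differentials on stable curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We prove that Kontsevich's piecewise linear forms and all their products are closed currents on the Deligne--Mumford compactification, that they represent the corresponding monomials in the cotangent line classes, and that their coefficients belong to $L^q$ for $q<4/3$. Kontsevich's symplectic form is the positive curvature current of a $\frac12$-H\"older metric. The proofs rest on two estimates: the Strebel differential of a stable curve has modulus of continuity $\delta^{1/3}/\log(1/\delta)$, and its metric ribbon graph has modulus of continuity $\delta^{1/4}$. If the moduli space has dimension at least three, these bounds are optimal for every choice of the perimeters.
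\end{abstract}

\section{Introduction}

\subsection{Motivation}

Let $n\ge1$ and $N=3g-3+n\ge1$, and fix perimeters $\p=(p_1,\dots,p_n)\in\R_+^n$. A stable curve with marked points $P_1,\dots,P_n$ carries a Strebel differential $\varphi$ with these perimeters. Its critical graph defines a map $h$ from $\MM_{g,n}$ to the cell complex $A_\p$ of stable metric ribbon graphs. If $l_1,l_2,\dots$ are the lengths of the sides of the $i$th face in counterclockwise order, Kontsevich's form~\cite{Kontsevich} is
$$
\omega_i=\frac1{p_i^2}\sum_{\nu<\nu'}dl_\nu\wedge dl_{\nu'} .
$$
Let $\L_i$ be the cotangent line bundle at $P_i$. The main theorem of Zvonkine's paper~\cite{Zvonkine}, which justifies the use of these forms in the proof of Witten's conjecture, is the equality of numbers
\begin{equation}\label{Eq:numbers}
\int_{\MM_{g,n}}c_1(\L_1)^{d_1}\cdots c_1(\L_n)^{d_n}=\int_{A_\p}\omega_1^{d_1}\cdots\omega_n^{d_n},
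\qquad d_1+\dots+d_n=N .
\end{equation}
Zvonkine shows that $\varphi$ and $h$ are continuous and that $h$ identifies $A_\p$ with a quotient of $\MM_{g,n}$; the last fact was first proved by Looijenga~\cite{Looijenga}. The forms are then treated in the piecewise linear structure of $A_\p$. How this structure compares with the smooth structure of the moduli space is explicitly left aside (\cite{Zvonkine}, Section~5.1). Later accounts, such as~\cite{Mondello} and~\cite{ABCGLW}, also work cell by cell.

Here we carry out the comparison. We find the exact moduli of continuity of $\varphi$ and $h$ in holomorphic coordinates. We then strengthen~(\ref{Eq:numbers}) to a statement about currents on $\MM_{g,n}$, valid in every degree and on every compact holomorphic family of stable curves.

Several of the computations that we need on smooth curves have known counterparts. Our first variation formula is the analogue of Gardiner's formula for extremal length~\cite{Gardiner}. In genus zero it is known in geometric function theory, see~\cite{Firat} and the references there, and it parallels the formula for accessory parameters in~\cite{TZ}. Liu and Su~\cite{LiuSu} proved that extremal length is plurisubharmonic. Our computation of a Levi form adapts that of Miyachi~\cite{Miyachi}, which uses work of Dumas~\cite{Dumas}. Bertola and Korotkin~\cite{BK} identified $\sum p_i^2\omega_i$ with the intersection form of a double cover. Wolpert's treatment of the Weil--Petersson form~\cite{Wolpert} is the model for viewing such a form as a current. What appears to be new is a set of estimates that remain uniform when zeros collide and nodes form, together with their optimality and their consequences.

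\subsection{The main steps of the argument}

We work in orbifold charts of $\MM_{g,n}$ with holomorphic coordinates $(s,t)$, where the $t_j$ smooth the nodes and the $s_k$ deform the normalization.

{\bf 1.} Let $u$ be the distance to the critical graph in the flat metric of $\varphi$. Its variation $\dot u$ under a deformation of the curve solves a Poisson equation on the double cover defined by $\sqrt\varphi$. We bound $\dot u$ independently of the geometry of this cover.

{\bf 2.} The Strebel differential is the gradient of the function
$$
U=-\sum_i p_i^2\log r_i ,
$$
where $r_i$ is the conformal radius of the $i$th face in a holomorphically varying local coordinate at $P_i$. By the symmetry of second derivatives, the dependence of $\varphi$ on $t_j$ is governed by a single Laurent coefficient on the $j$th neck. We control this coefficient by a differential inequality of Carleman's type.

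{\bf 3.} The velocities of the corners of a face are values of a function conjugate to $\dot u$. We bound them too, and this allows us to apply the Stokes formula on $\MM_{g,n}$ itself.

{\bf 4.} The bounds are attained near a node at which $\varphi$ has a simple pole on one branch and is regular and nonzero on the other.

\medskip

The principal result is the following.

\begin{theorem}\label{Thm:currents}
Let $\p\in\R_+^n$ and let $d_1,\dots,d_n$ be any nonnegative integers.

(i) The coefficients of $\omega_1^{d_1}\cdots\omega_n^{d_n}$ in the coordinates $(s,t)$ are defined almost everywhere and are $O(\prod_j|t_j|^{-3/2})$. Thus they are locally bounded on $\M_{g,n}$ and belong to $L^q$ on $\MM_{g,n}$ for every $q<4/3$. The resulting current on $\MM_{g,n}$ is closed and represents $c_1(\L_1)^{d_1}\cdots c_1(\L_n)^{d_n}$.

(ii) Consider a holomorphic family of stable curves over a compact complex manifold $Y$; all its fibers may be singular. Then $\omega_1^{d_1}\cdots\omega_n^{d_n}$ is defined almost everywhere on $Y$, is integrable, and is a closed current representing the pull-back of the same class.
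\end{theorem}

Equality~(\ref{Eq:numbers}) follows from the case of top degree in~(i), by evaluating the current on the constant function~$1$.

We put $d^c=(\d-\bar\d)/2\pi\ii$, so that $dd^c=\frac\ii\pi\d\bar\d$.

\begin{theorem}\label{Thm:positive}
The function $U$ is plurisubharmonic in every chart of $\MM_{g,n}$, and
$$
\sum_i p_i^2\,\omega_i=dd^cU
$$
as currents. On the trivalent cells this is a real analytic K\"ahler form.
\end{theorem}

To state the estimates, we write $\varphi$ in a holomorphic frame of the bundle $\ocW$ of quadratic differentials. We give $A_\p$ the path metric induced by the $\ell^1$ norm of the edge lengths on each cell. For small $\delta$ put
$$
\kappa(\delta)=\frac{\delta^{1/3}}{\log(1/\delta)} .
$$

\begin{theorem}\label{Thm:moduli}
Every point of $\MM_{g,n}$ has a chart and a constant $K$ such that, for all $\p,\p'\in(0,1]^n$,
\begin{align*}
\mbox{\rm(i)}&& |\varphi(s,t,\p)-\varphi(s',t',\p')|&\le K\Bigl(|\p-\p'|+|s-s'|+\sum_j\kappa(|t_j-t_j'|)\Bigr),\\
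\mbox{\rm(ii)}&& |U(s,t,\p)-U(s',t',\p)|&\le K\Bigl(|s-s'|+\sum_j|t_j-t_j'|^{1/2}\Bigr),\\
\mbox{\rm(iii)}&& {\rm dist}_{A_\p}\bigl(h(s,t),h(s',t')\bigr)&\le K\Bigl(|s-s'|+\sum_j|t_j-t_j'|^{1/4}\Bigr).
\end{align*}
\end{theorem}

The restriction $p_i\le1$ is only a normalization, since $\varphi$, $U$ and $h$ are homogeneous in $\p$.

\begin{theorem}\label{Thm:sharp}
Let $N\ge3$ and let $\p\in\R_+^n$ be arbitrary, or let $N=2$ and let $\p$ lie outside a certain finite union of hyperplanes. There is a chart in which the moduli of continuity of $\varphi$, $U$ and $h$, as functions of $(s,t)$, are bounded below for all small $\delta$ by positive multiples of $\kappa(\delta)$, $\delta^{1/2}$ and $\delta^{1/4}$ respectively. Moreover, $\sum p_i^2\omega_i$ does not belong to $L^{4/3}$.
\end{theorem}

We make no claim of optimality in the remaining cases with $N\le2$.

\subsection{The organization of the paper}

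Section~\ref{Sec:review} states the results that we quote and fixes coordinates. In Section~\ref{Sec:variation} we bound $\dot u$ and compute the derivatives of $U$. Theorem~\ref{Thm:moduli} is proved in Section~\ref{Sec:holder}, Theorems~\ref{Thm:currents} and~\ref{Thm:positive} in Section~\ref{Sec:Chern}, and Theorem~\ref{Thm:sharp} in Section~\ref{Sec:sharp}.

\section{Strebel differentials near a stable curve}\label{Sec:review}

\subsection{A review}

The fiber of the holomorphic vector bundle $\ocW$ over a stable curve $C$ consists of the quadratic differentials with at most double poles at the marked points and the nodes, no other poles, and equal residues on the two branches of each node. Here the residue is the coefficient of $dz^2/z^2$.

The Strebel differential is the unique element $\varphi$ of this fiber with the following properties (\cite{Strebel}, \S23; \cite{Zvonkine}, Section~3.3). Its residue is $-(p_i/2\pi)^2$ at $P_i$ and $0$ at the nodes. It vanishes on the components without marked points. The other components are covered by the closures of disjoint discs $D_i\ni P_i$, which contain no nodes and are swept out by closed horizontal trajectories. The rest of these components is a graph whose vertices are the zeros and the nodes.

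Given a coordinate $\xi_i$ centered at $P_i$, let $\zeta_i=\xi_i/r_i+O(\xi_i^2)$, with $r_i>0$, map $D_i$ conformally onto the unit disc. On $D_i$ we have $\varphi=dZ^2$, where
\begin{equation}\label{Eq:Z}
Z=X+\ii u=\frac{p_i}{2\pi\ii}\log\zeta_i,\qquad X\in\R/p_i\Z,\quad u>0 .
\end{equation}
The values of $X$ at the corners of the face form a finite set $\Xi_i=\{\phi_\nu\}\subset\R/p_i\Z$, and $l_\nu=\phi_{\nu+1}-\phi_\nu$. Kontsevich's connection form, in the trivialization given by $\xi_i$, is
\begin{equation}\label{Eq:alpha}
\alpha_i=\frac1{p_i^2}\sum_\nu l_\nu\,d\phi_\nu,
\qquad\mbox{and}\qquad
\omega_i=\frac1{p_i^2}\sum_\nu d\phi_\nu\wedge dl_\nu .
\end{equation}
Thus $\omega_i=-d\alpha_i$ wherever the corners move smoothly.

Extend $u$ by zero to the graph. Let $\hC$ be the double cover of a marked component of the normalization on which $\sqrt\varphi$ is single-valued. On $\hC$ we have $\Im\sqrt\varphi=d\hu$, where $\hu=\pm u$ is odd under the deck involution and is harmonic away from the marked points. In particular $\varphi=-4\hu_z^2dz^2$, and
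\begin{equation}\label{Eq:real}
\int\sqrt\varphi\in\R\quad\mbox{along every loop in $\hC$ and every path joining two vertices.}
\end{equation}

We use two known results.

\smallskip

{\em The extremal property} (\cite{Strebel}, \S23). On a smooth curve the discs $D_i$ maximize $\sum p_i^2\log r_i$ among all systems of disjoint simply connected domains containing the respective points $P_i$.

\smallskip

{\em Continuity} (\cite{Zvonkine}, Theorems~4 and~5). The maps $\varphi$ and $h$ are continuous on $\MM_{g,n}\times\R_+^n$. More precisely, the proof of Theorem~5 there shows that, along a convergent sequence, distinct edges of the limit graph are limits of distinct edges, their lengths converge, and the lengths of all other edges tend to zero. Integrating $\sqrt\varphi$ along vertical trajectories from these edges towards $P_i$, we see that $r_i$ is continuous and that $\Xi_i$ is continuous for the Hausdorff distance.

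\subsection{Plumbing coordinates}

Fix a stable curve $C_0$. Take a universal deformation, with parameters $s_k$, of its normalization pointed by the $P_i$ and the branches of the nodes. Choose holomorphically varying coordinates $\xi_i$ at $P_i$ and $z_j,w_j$ at the branches of the $j$th node, defined on disjoint discs of radius~$3$. Gluing by $z_jw_j=t_j$ gives a universal deformation of $C_0$ over a small polydisc $B$ (\cite{ACG}, Chapter~XI). Let $B^*\subset B$ be the set where no $t_j$ vanishes. The {\em $j$th neck} is the annulus $|z_j|,|w_j|\le1$.

Until the end of Section~\ref{Sec:holder} we take $\p\in(0,1]^n$. The constants implied by $\lesssim$, $\asymp$, $O(\cdot)$ and the word ``bounded'' then depend only on the family over $B$, which we shrink when necessary.

For a smooth fiber $C$, we give $C\setminus\{P_i\}$ a conformal {\em model metric}. It equals $|d\xi_i/\xi_i|$ for $|\xi_i|\le2$ and $|dz_j/z_j|$ for $|z_j|,|w_j|\le2$. Elsewhere it depends smoothly on $s$ and not on $t$. Its injectivity radius is bounded below and its total absolute curvature is bounded. The {\em standard charts} are the $\log\xi_i$, the $\log z_j$, and finitely many fixed charts on the rest of the curve. A {\em standard disc} is a round disc in a standard chart, of radius at most a small fixed number. Lengths, gradients and the pointwise norm $|\varphi|$ refer to the model metric, unless we call them flat. By the maximum principle, $\|\varphi\|=\sup|\varphi|$ is comparable to the norm in a holomorphic frame of $\ocW$.

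\subsection{Generic curves}\label{Ssec:generic}

A point of $B^*\times\R_+^n$ is {\em generic} if all zeros of $\varphi$ are simple. This is an open condition. At a generic point $\hC$ is connected.

\begin{lemma}\label{Lem:generic}
The differential $\varphi$ is real analytic on the generic set. The nongeneric set is contained in a countable union of smooth images of manifolds of smaller dimension, both in $B^*\times\R_+^n$ and in each $B^*\times\{\p\}$.
\end{lemma}

\paragraph{Proof.}
For the first claim we argue as Hubbard and Masur~\cite{HM} do. Among the differentials with the prescribed residues, $\varphi$ solves the equation $[\Im\sqrt\varphi]=0$ in the odd part of $H^1(\hC,\R)$. The linearization of this equation in a fiber of $\ocW$ is $\Psi\mapsto[\Im(\Psi/2\sqrt\varphi)]$, where $\Psi$ has at most simple poles at the $P_i$. The forms $\Psi/\sqrt\varphi$ are exactly the odd holomorphic forms on $\hC$, so the linearization is an isomorphism. Now apply the implicit function theorem and the continuity of $\varphi$.

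A curve is glued from half-strips, one for each side of each edge of its graph. Stretching the half-strips horizontally and applying the Ahlfors--Bers theorem shows that the curve depends smoothly on the edge lengths within a cell. A graph that is not trivalent has fewer than $2N+n$ edges. This proves the second claim, except for fixed $\p$ when the perimeters are linearly dependent functions of the edge lengths. A linear relation assigns numbers to the faces, with opposite values on the two sides of every edge. If a nonzero relation exists, it is unique up to scale, $n\ge2$, and all vertices have even degree. There are then at most $4g-4+2n$ edges, so the cell with fixed perimeters has dimension at most $4g-3+n<2N$. \qed

\bigskip

By Sard's theorem, almost every line of a given direction meets the nongeneric set in a countable set. A continuous function on an interval that is locally nonincreasing outside a closed countable set is nonincreasing. This gives the following {\em extension principle}. If the derivative of a continuous map is estimated at generic points, the estimate can be integrated along almost every segment, and the resulting estimate of increments holds everywhere by continuity. The target may be a metric space, since we can compose with the distance to a point. In the same way, an identity $dF=\beta$ with $F$ and $\beta$ continuous extends from the generic set to $B^*$.

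\section{The variation of the height function}\label{Sec:variation}

\subsection{An estimate independent of the surface}

The next lemma is a quantitative form of the classical construction of a dipole potential.

\begin{lemma}\label{Lem:osc}
Let $\Sigma$ be a compact connected Riemann surface, $\{|z|<2\}$ a coordinate disc in $\Sigma$, and $E$ a smooth real vector field supported in $|z|\le1$. There is a function $F$ on $\Sigma$, harmonic outside the support of $E$, with $\Delta F={\rm div}\,E$ in the disc. It satisfies $\max F-\min F\le K\|E\|_{C^1}$ with an absolute constant $K$.
\end{lemma}

\paragraph{Proof.}
The equation is solvable because $\iint{\rm div}\,E=0$. Integration by parts gives $\iint_\Sigma|\nabla F|^2=\iint E\cdot\nabla F$, hence $\iint_\Sigma|\nabla F|^2\le\iint|E|^2$. The Poincar\'e inequality in the disc and the interior estimates for the Poisson equation bound the oscillation of $F$ on $|z|\le3/2$. The maximum principle gives the same bound on $\Sigma$. \qed

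\bigskip

A standard disc is a {\em Whitney disc} if the concentric disc of four times its radius is standard and contains no zero of $\varphi$.

\begin{lemma}\label{Lem:Harnack}
On a Whitney disc of a smooth fiber, $\max|\varphi|\lesssim\min|\varphi|$.
\end{lemma}

\paragraph{Proof.}
Rescale the larger disc to $|z|<2$ and write $\varphi=f\,dz^2$. The function $\log|\varphi|$ is harmonic near the $P_i$. Its Laplacian is a measure $m$ on $C$ of total mass zero, made of atoms at the $4g-4+2n$ zeros and of the curvature of the model metric. Thus $m$ has bounded total variation. For $E$ and $F$ as in Lemma~\ref{Lem:osc}, with $\Sigma=C$, we get
$$
\Bigl|\iint E\cdot\nabla\log|\varphi|\Bigr|=\Bigl|\int F\,dm\Bigr|\lesssim\|E\|_{C^1}.
$$
The function $\log|f|$ is harmonic and differs from $\log|\varphi|$ by a function with bounded gradient. Take for $E$ a constant vector times a radial bump centered at a point of $|z|\le1/2$. The mean value property gives $|\nabla\log|f||\lesssim1$ at that point. \qed

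\subsection{Lifting vector fields}

A {\em basic field} $V$ on $B$ is one of $\d/\d s_k$ and $t_j\,\d/\d t_j$, multiplied by a constant of modulus one. A {\em lift} of $V$ along a smooth fiber $C$ is a smooth vector field $\widetilde V$ of type $(1,0)$ on the total space, defined along $C$, which projects to $V$ and annihilates $\xi_i$ for $|\xi_i|\le1$. In holomorphic coordinates $(s,t,z)$ it is $V+v\,\d/\d z$, and $\mu=v_{\bar z}$ is a Beltrami differential on $C$. A dot denotes the derivative along the real field $\widetilde V+\overline{\widetilde V}$, with $\p$ fixed.

\begin{lemma}\label{Lem:lift}
At each generic point, every basic field has a lift for which $\mu$ is a sum of boundedly many terms. Each term is bounded in $C^1$ and is supported in a Whitney disc of radius $\gtrsim1$. We may also require either one of the following properties.

(a) The lift annihilates $w_j$ on the $j$th neck, for every $j$. In particular $\mu=0$ on the necks.

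(b) If $V$ is a multiple of $t_j\,\d/\d t_j$, the discs lie at a bounded distance from the circle $|z_j|=|t_j|^{1/2}$.
\end{lemma}

\paragraph{Proof.}
For $\d/\d s_k$, start with a fixed smooth lift that annihilates $\xi_i,z_j,w_j$ on the discs of radius~$2$. For $t_j\,\d/\d t_j$, take $v=\chi z_j$ in the coordinate $z_j$, where $\chi$ is a radial cut-off equal to $1$ on the side of small $|z_j|$ and to $0$ on the other side. Its transition can be placed in $2<|z_j|<3$ or near $|z_j|=|t_j|^{1/2}$.

We now move the support away from the zeros. By a partition of unity, split $\mu$ into boundedly many terms $\mu'$, each supported in a standard disc $|z|<r$ of a small fixed radius. Let $v'$ be the Cauchy transform of $\mu'$, so that $v'_{\bar z}=\mu'$. Since the number of zeros is bounded, $r<|z|<2r$ contains a concentric annulus of width $\gtrsim1$ free of zeros. Let $\chi'$ pass from $1$ to $0$ in the middle third of this annulus. Subtracting $\chi'v'\,\d/\d z$ from the lift replaces $\mu'$ by $-v'\chi'_{\bar z}$. A second partition of unity finishes the proof. \qed

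\begin{proposition}\label{Prop:dotu}
For a lift as in Lemma~\ref{Lem:lift}, the derivative of $\hu$, denoted by $\dot u$, is a smooth odd function on $\hC$. It is harmonic outside the preimage of the support of $\mu$, and it equals $\pm\frac{p_i}{2\pi}\dot r_i/r_i$ over $P_i$. If $M$ is the supremum of $|\varphi|^{1/2}$ on the discs of Lemma~\ref{Lem:lift} enlarged four times, then
$$
|\dot u|\lesssim M,\qquad|\Delta\dot u|\lesssim M .
$$
\end{proposition}

\paragraph{Proof.}
Locally $\dot u=(V+\overline V)\hu+2\Re(v\hu_z)$, and the first term is harmonic in $z$. Therefore
\begin{equation}\label{Eq:Poisson}
\dot u_{z\bar z}=2\Re\,(\mu\hu_z)_z .
\end{equation}
Near a zero $z_0$, the function $\hu$ is the imaginary part of $(z-z_0)^{3/2}$ times a holomorphic function, and $v$ is holomorphic. So $\dot u$ is the imaginary part of $(z-z_0)^{1/2}$ times a holomorphic function, and is harmonic on $\hC$. The behavior over $P_i$ follows from~(\ref{Eq:Z}).

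Each enlarged disc has two disjoint preimages in $\hC$, exchanged by the involution $\iota$. Choose one of them. Let $F$ solve~(\ref{Eq:Poisson}) with only the corresponding term of $\mu$ on the right, and only on this preimage. By Cauchy's estimates for $\hu_z$ and Lemma~\ref{Lem:osc}, the oscillation of $F$ on $\hC$ is $\lesssim M$. The sum of the functions $F-F\circ\iota$ over all the terms is odd and solves~(\ref{Eq:Poisson}). As $\hC$ is connected, this sum equals $\dot u$. The bound on $\Delta\dot u$ follows directly from~(\ref{Eq:Poisson}). \qed

\subsection{The potential}

For $\Psi=f\,dz^2$ in a fiber of $\ocW$, put $\langle\Psi,V\rangle=\iint_C\mu f$, the integral being taken against the Euclidean area in $z$. By the Stokes formula this does not depend on the lift.

On the $j$th neck, write $\Psi$ as a Laurent series times $dz_j^2/z_j^2$, and let $c_j$ be the constant term of the series. The lift $v=\chi z_j$ gives
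\begin{equation}\label{Eq:cj}
\langle\Psi,t_j\,\d/\d t_j\rangle=-\pi c_j .
\end{equation}
The numbers $\langle\Psi,\d/\d s_k\rangle$ are contour integrals of $\Psi$ against a holomorphic Kodaira--Spencer cocycle, away from the nodes. So all these $N$ linear forms are holomorphic over $B$. Together with the $n$ residues at the $P_i$ they form a frame of the dual of $\ocW$. Indeed, a differential on $C_0$ annihilated by all of them has only simple poles and vanishes on the tangent space to the moduli space of the pointed normalization, so it is zero.

\begin{proposition}\label{Prop:first}
The function $U$ is of class $C^1$ on $B^*$, and $VU=2\pi\langle\varphi,V\rangle$ for every basic field $V$. On the generic set,
\begin{equation}\label{Eq:dcU}
d^cU=-\sum_ip_i^2\alpha_i-\frac12\,d\sum_el_e^2,
\end{equation}
where the last sum is over the edges. Hence $dd^cU=\sum p_i^2\omega_i$ there.
\end{proposition}

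\paragraph{Proof.}
Take a generic point and a lift as in Lemma~\ref{Lem:lift}. On the half-cylinder $D_i\setminus P_i$ the function $\dot Z=(V+\overline V)Z+vZ_z$ is single-valued and satisfies
\begin{equation}\label{Eq:dotZ}
\dot Z_{\bar z}=\mu Z_z .
\end{equation}
The local expansions used for Proposition~\ref{Prop:dotu} show that $\dot Z$ tends to $\ii\frac{p_i}{2\pi}\dot r_i/r_i$ at $P_i$ and to $\dot\phi_\nu$ at the $\nu$th corner. Therefore
$$
\iint_{D_i}\mu f=\iint\frac{\d\dot Z}{\d\overline Z}\,dX\,du
=-\frac{p_i^2}{4\pi}\,\frac{\dot r_i}{r_i}-\frac\ii2\int_{u=0}\dot Z\,dX .
$$
Suppose that the two sides of an edge of length $l$ start at the corners $\phi$ and $\phi'$. The flat coordinates on these sides satisfy $Z+Z'=\phi+\phi'+l$. Hence the two sides together contribute $l(\dot\phi+\dot\phi'+\dot l)$ to the boundary integrals. Summing, we obtain
$$
4\pi\langle\varphi,V\rangle=\dot U-2\pi\ii\Bigl(\sum_{i,\nu}l_\nu\dot\phi_\nu+\sum_el_e\dot l_e\Bigr).
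$$
The left side is complex linear in $V$ and has real part $\dot U$, so it equals $2VU$. The imaginary parts give~(\ref{Eq:dcU}). The first assertion extends to $B^*$ by the extension principle. \qed

\bigskip

Thus, up to constant factors, the numbers $p_i^2$, $\d U/\d s_k$ and $t_j\,\d U/\d t_j$ are the coordinates of $\varphi$ in a holomorphic frame.

\begin{proposition}\label{Prop:Levi}
The function $U$ is strictly plurisubharmonic on the generic set.
\end{proposition}

\paragraph{Proof.}
Let $V$ be a constant linear combination of basic fields, and $\widetilde V$ the same combination of their lifts. By Proposition~\ref{Prop:dotu}, $G=\widetilde V\hu$ is a smooth complex function on $\hC$. Put $\eta=\overline V\hu_z$. Then $G_{\bar z}=\bar\eta+\mu\hu_z$, and $\eta\,dz$ is a holomorphic form on $\hC$. We have $\overline V\varphi=-8\hu_z\eta\,dz^2$. Since $\iint G_{\bar z}\eta=0$ by the Stokes formula,
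$$
\overline VVU=2\pi\langle\overline V\varphi,V\rangle=-16\pi\iint_C(G_{\bar z}-\bar\eta)\,\eta=16\pi\iint_C|\eta|^2 .
$$
If $\eta=0$, then $\mu=G_{\bar z}/\hu_z$. The Stokes formula then gives $\langle\Psi,V\rangle=0$ for every $\Psi$ with at most simple poles at the $P_i$, whence $V=0$. \qed

\begin{lemma}\label{Lem:p}
We have $\|\varphi\|\lesssim1$, and $\|\d\varphi/\d p_i\|\lesssim1$ at generic points.
\end{lemma}

\paragraph{Proof.}
Proposition~\ref{Prop:dotu} gives $|p_iV\log r_i|\lesssim\|\varphi\|^{1/2}$ for basic $V$. Hence $|VU|\lesssim\|\varphi\|^{1/2}$, and so $\|\varphi\|\lesssim1+\|\varphi\|^{1/2}$. This proves the first bound at generic points, and everywhere by continuity.

By the extremal property, $U(\p')\le-\sum p_i'^2\log r_i(\p)$, with equality at $\p'=\p$. Thus $\d U/\d p_i=-2p_i\log r_i$, and $\d(VU)/\d p_i=-2p_iV\log r_i$ is bounded. \qed

\section{Strebel differentials form a H\"older family}\label{Sec:holder}

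\subsection{The differential on a neck}

Consider one neck of a smooth fiber. We omit the index $j$ and put $\tau=|t|$ and $z=e^{x+\ii\theta}$. In this subsection we multiply $\p$ by a fixed constant so that $\|\varphi\|\le1$. Write $\varphi=f\,dz^2/z^2$. Cauchy's estimates on $|z|=2$ and $|w|=2$ give
\begin{equation}\label{Eq:Laurent}
|f-c-az-bw|\le|z|^2+|w|^2,\qquad|a|,|b|\le\tfrac12 ,
\end{equation}
where $c,a,b$ are the Laurent coefficients of $1,z,w$. They are holomorphic linear forms on $\ocW$. Put
$$
m(\rho)=|a|\rho+|b|\frac\tau\rho+\rho^2+\frac{\tau^2}{\rho^2}.
$$

\begin{lemma}\label{Lem:c}
If $e\tau\le\rho\le1/e$, then $|c|\lesssim m(\rho)$. In particular $|c|\lesssim\tau^{1/2}$.
\end{lemma}

\paragraph{Proof.}
Suppose that $m(\rho)\le\varepsilon|c|$ with $\varepsilon$ small. On the annulus $|x-\log\rho|\le1$ we then have $\sqrt\varphi=\sqrt c\,(1+O(\varepsilon))\,(dx+\ii\,d\theta)$. By~(\ref{Eq:real}) the period around the annulus is real, so $\sqrt c=\pm\ii|c|^{1/2}(1+O(\varepsilon))$. Hence
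$$
\hu_x=\pm|c|^{1/2}(1+O(\varepsilon)),\qquad\hu_\theta=O(\varepsilon)|c|^{1/2}.
$$
It follows that some nonzero level set of $\hu$ is a simple closed curve going around the neck. This curve lies in one of the $D_i$, so it bounds a disc with at most one marked point. This contradicts the stability of $C_0$. For the last assertion take $\rho=\tau^{1/2}$. \qed

\begin{proposition}\label{Prop:neck}
At a generic point, $|\dot c|\lesssim\kappa(\tau)$ for every basic field.
\end{proposition}

\paragraph{Proof.}
Use a lift with property~(a) of Lemma~\ref{Lem:lift}. Then $\dot u$ is bounded and is harmonic over the neck. Let $H(x)=(\int_0^{2\pi}\dot u^2\,d\theta)^{1/2}$, so that $H\lesssim1$.

{\bf 1. Reduction to an estimate of $H$.}

We have $f=-4(z\hu_z)^2$, so $|\dot f|\lesssim|f|^{1/2}|\nabla\dot u|$. The number $\dot c$ is the mean of $\dot f$ over any circle $|z|={\rm const}$. Let $\tau^{1/2}\le\rho\le\tau^{1/3}$. By Lemma~\ref{Lem:c}, $|f|\lesssim m(\rho)$ on the annulus $|x-\log\rho|\le1$. Average over this annulus and apply Caccioppoli's inequality on its preimage in $\hC$. This gives
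\begin{equation}\label{Eq:cH}
|\dot c|\lesssim m(\rho)^{1/2}\max_{|x-\log\rho|\le2}H(x).
\end{equation}
From now on the argument is symmetric in $z$ and $w$, so we may assume that $|a|\le|b|$. If $|b|\le\tau^{1/4}$, the choice $\rho=\tau^{1/2}$ gives $|\dot c|\lesssim\tau^{3/8}$, which is enough. We therefore assume that $|b|>\tau^{1/4}$.

{\bf 2. Two annuli on which $\sqrt\varphi$ changes sign.}

Put
$$
\rho=\min\bigl((\tau|b/a|)^{1/2},(\tau|b|)^{1/3}\bigr),\qquad A=\max(|a|,\rho)\le\tfrac12 .
$$
Then $\tau^{1/2}\le\rho\le\tau^{1/3}$ and $\tau/\rho\le|b|$, and
\begin{equation}\label{Eq:m}
m(\rho)\asymp A\rho=|b|\tau/\rho .
\end{equation}
For a large constant $K$, let $I_-$ and $I_+$ be the intervals of values of $x$ given by
$$
I_-:\ K\tau/|b|\le|z|\le\rho/K,\qquad\qquad I_+:\ K\rho\le|z|\le|a|/K .
$$
The interval $I_+$ may be empty. The interval $I_-=[x_0,x_1]$ is nonempty for small $\tau$, since $\rho|b|/\tau\ge\tau^{-1/4}$.

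On $I_-$ we have $|bw|\ge KA\rho$, $|c|+|az|+|z|^2\lesssim A\rho$ and $|w|^2\le|bw|/K$. On $I_+$ we have $|az|\ge KA\rho$, $|c|+|bw|+|w|^2\lesssim A\rho$ and $|z|^2\le|az|/K$. Fix $K\ge e^2$ so large that $|f-bw|<|bw|$ on $I_-$ and $|f-az|<|az|$ on $I_+$. On both annuli $f$ then has no zeros and has odd winding number. Consequently $\dot u$ changes sign when $\theta$ increases by $2\pi$.

{\bf 3. A differential inequality.}

The function $|\dot u|$ is subharmonic on the neck, so $H$ is convex. At the points of $I_\pm$ where $H>0$, we have $(H^2)''=2\int(\dot u_x^2+\dot u_\theta^2)\,d\theta$ and $H'^2\le\int\dot u_x^2\,d\theta$. Wirtinger's inequality for antiperiodic functions gives
$$
HH''\ge\int\dot u_\theta^2\,d\theta\ge\tfrac14H^2 .
$$
Thus $H''\ge JH$ in the sense of distributions, where $J=1/4$ on $I_-\cup I_+$ and $J=0$ elsewhere.

{\bf 4. A barrier.}

Let $S_1$ be the solution of $S''=JS$ on $[x_0,0]$ that equals $e^{(x-x_1)/2}$ on $I_-$. It is positive, increasing and convex, and it is bounded for $|x-\log\rho|\le2$. If $I_+$ is nonempty, then $S_1'\gtrsim(|a|/\rho)^{1/2}$ at its right end, which is at distance at least $\log(1/A)$ from $0$. If $I_+$ is empty, then $A\lesssim\rho$ and $S_1(0)\ge|x_1|/2$. In both cases
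$$
S_1(0)\gtrsim(A/\rho)^{1/2}\log(1/A).
$$
Let $S_2$ equal $\cosh\frac{x-x_1}2$ on $I_-$ and $1$ on $[x_1,0]$. Then $S_2''\le JS_2$ and $S_2(x_0)\gtrsim(\rho|b|/\tau)^{1/2}$.

The function $S=(\max H)\,\bigl(S_1/S_1(0)+S_2/S_2(x_0)\bigr)$ satisfies $S''\le JS$ and is at least $H$ at both ends of $[x_0,0]$. On a component of the set $\{H>S\}$ the function $H-S$ would be convex and would vanish at the ends, which is impossible. Hence $H\le S$. Together with~(\ref{Eq:cH}) and~(\ref{Eq:m}) this gives
$$
|\dot c|\lesssim\frac\rho{\log(1/A)}+\frac\tau\rho .
$$
The second term is at most $\tau^{1/2}$. If $|a|\ge\tau^{1/4}$, then $\rho\le\tau^{3/8}$. Otherwise $A\le\tau^{1/4}$, and the first term is at most $4\kappa(\tau)$. \qed

\subsection{The moduli of continuity of $\varphi$ and $U$}

\paragraph{Proof of Theorem~\ref{Thm:moduli}, (i) and (ii).}
We estimate the derivatives of $\varphi$ at generic points. The derivatives in $\p$ are bounded by Lemma~\ref{Lem:p}.

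For the derivatives in $s$, consider the circles $|\xi_i|=1/2$, $|z_j|=1/2$ and $|w_j|=1/2$. Each component of $C_0$ contains one of them. Hence the values of a differential at suitable points of these circles are its coordinates in a holomorphic frame of $\ocW$. A lift with property~(a) annihilates $\xi_i,z_j,w_j$ near the circles. There $\dot f$ is holomorphic and $|\dot f|\lesssim|\nabla\dot u|$. Proposition~\ref{Prop:dotu}, Caccioppoli's inequality and the mean value property give $|\dot f|\lesssim1$. So the derivatives in $s$ are bounded.

For the derivatives in $t_j$ we use the coordinates $p_i^2$ and $VU$ of $\varphi$. The basic fields and their conjugates commute, and $t_j\,\d U/\d t_j=-2\pi^2c_j$ by~(\ref{Eq:cj}). Since $U$ is real,
$$
t_j\frac\d{\d t_j}(VU)=-2\pi^2\,Vc_j,\qquad\bar t_j\frac\d{\d\bar t_j}(VU)=-2\pi^2\,V\bar c_j .
$$
By Proposition~\ref{Prop:neck}, applied to $V$ and $\ii V$, both expressions are $O(\kappa(|t_j|))$. The function $\kappa(r)/r$ is decreasing for small $r$. Therefore the integral of $\kappa(|t_j|)/|t_j|$ along a segment of length $\delta$ is at most $2\int_0^\delta\kappa(r)\,dr/r\lesssim\kappa(\delta)$. Assertion~(i) now follows from the extension principle. The choice of the frame does not matter, because $\|\varphi\|\lesssim1$.

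Assertion~(ii) follows in the same way from $|\d U/\d s_k|\lesssim1$ and $|t_j\,\d U/\d t_j|\lesssim|t_j|^{1/2}$, the latter being Lemma~\ref{Lem:c}. \qed

\subsection{The motion of the corners}

The conjugate of a bounded harmonic function need not be bounded. In our case it is bounded, because $\varphi$ has boundedly many zeros.

\begin{proposition}\label{Prop:corners}
In the notation of Proposition~\ref{Prop:dotu}, $|\dot\phi_\nu|\lesssim M$ for every corner.
\end{proposition}

\paragraph{Proof.}
Let $\gamma\subset D_i$ be the vertical trajectory from the corner to $P_i$. The function $\dot X$ tends to $\dot\phi_\nu$ and to $0$ at its two ends. By~(\ref{Eq:dotZ}),
$$
|\dot\phi_\nu|\le\int_\gamma|\nabla\dot u|+2\int_\gamma|\mu|\,|\varphi|^{1/2}.
$$

{\bf 1. The part of $\gamma$ in a Whitney disc of radius $r$ has length $\lesssim r$.}

Along $\gamma$ the function $u$ increases with unit flat speed, and $u$ is $1$-Lipschitz in the flat metric. So the total flat length of this part is at most the flat diameter of the disc. By Lemma~\ref{Lem:Harnack}, the flat metric on the disc is comparable to a constant multiple of the model metric, and the claim follows. In particular the second integral above is $\lesssim M$.

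Interior estimates and Proposition~\ref{Prop:dotu} give $|\nabla\dot u|\lesssim M/r$ on such a disc. Thus each Whitney disc contributes $\lesssim M$ to the first integral.

{\bf 2. Cutting the curve into rings.}

Consider the following cylinders: the necks, the ends $0<|\xi_i|\le1$, and a punctured standard disc of fixed radius around each zero. There are boundedly many of them. Cut each into rings of height between $1$ and $2$ in its logarithmic coordinate. Fix $r_0\gtrsim1$ so small that the $r_0$-neighborhood of each zero lies in its disc.

From a ring around a zero, keep the points for which this zero is a nearest one. From the other rings, and from the complement of the necks and ends, keep the points at distance at least $r_0$ from all zeros. The sets that we keep cover $\gamma$. Each of them is covered by boundedly many Whitney discs, whose radii are comparable to the size of the ring, or to $1$ for the complement. By Step~1, each set contributes $\lesssim M$. More precisely, the contribution of a ring is at most a constant times the maximum on it of the gradient of $\dot u$ in the logarithmic coordinate.

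{\bf 3. Summation.}

In each cylinder only boundedly many rings contain a zero or meet the support of $\mu$. The other rings form boundedly many runs of consecutive rings. On a run of height $L\le\infty$, the function $\dot u$ is harmonic, is $O(M)$, and has period $4\pi$ in the angular variable. Its angular mean is an affine function of the height $x\in[0,L]$, and its other Fourier modes have frequencies at least $1/2$. Therefore its gradient is
$$
\lesssim M\bigl(1/L+e^{-x/2}+e^{-(L-x)/2}\bigr),\qquad 1\le x\le L-1 .
$$
The sum of these bounds over the rings of the run is $\lesssim M$. The boundedly many remaining rings are covered by Step~2. \qed

\paragraph{Proof of Theorem~\ref{Thm:moduli}, (iii).}
For the fields $\d/\d s_k$ we have $M\lesssim1$. For $t_j\,\d/\d t_j$, use a lift with property~(b). By~(\ref{Eq:Laurent}) and Lemma~\ref{Lem:c} we then have $M\lesssim|t_j|^{1/4}$. Put $\tilde t_j=t_j|t_j|^{-3/4}$. By Proposition~\ref{Prop:corners}, the corners and the edge lengths have bounded derivatives in the coordinates $(s,\tilde t)$ at generic points. The extension principle, applied in these coordinates, gives:
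\begin{equation}\label{Eq:Lipschitz}
\mbox{$h$ and the sets $\Xi_i$ are Lipschitz functions of $(s,\tilde t)$ on the whole of $B$.}
\end{equation}
Since $\tilde t_j$ is a $\frac14$-H\"older function of $t_j$, assertion~(iii) follows. \qed

\section{The Chern classes $c_1(\L_i)$ as currents}\label{Sec:Chern}

From now on the constants may depend on $\p$.

\subsection{Polygons with Lipschitz corners}

The number of corners of a face can jump, so we must explain the meaning of~(\ref{Eq:alpha}) in an arbitrary family.

\begin{lemma}\label{Lem:gaps}
Let $\Xi(y)\subset\R/p\Z$ be a nonempty set of bounded cardinality, which is a Lipschitz function of a point $y$ of a domain in $\R^k$ for the Hausdorff distance. Then formulas~(\ref{Eq:alpha}) define bounded forms $\alpha$ and $\omega$ almost everywhere, and $d\alpha=-\omega$ as currents.
\end{lemma}

\paragraph{Proof.}
Call the components of the complement of $\Xi(y)$ gaps. Let $\theta\notin\Xi(y_0)$. For $y$ near $y_0$, the endpoints of the gap containing $\theta$ are Lipschitz functions of $y$, with the same constant as $\Xi$. Countably many such functions describe all the gaps. They are differentiable almost everywhere, and two of them have the same differential almost everywhere on the set where they agree. Thus $d\phi_\nu$ and $dl_\nu=d\phi_{\nu+1}-d\phi_\nu$ are well defined almost everywhere and are bounded.

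Choose smooth functions $\chi_\varepsilon$ with $\chi_\varepsilon(l)=0$ for $l\le\varepsilon$, $\chi_\varepsilon(l)=l$ for $l\ge2\varepsilon$, and $|\chi_\varepsilon'|\le3$. Put $\alpha_\varepsilon=p^{-2}\sum\chi_\varepsilon(l_\nu)\,d\phi_\nu$. Near $y_0$, only the gaps that continue gaps of $\Xi(y_0)$ contribute to this sum, because the others are shorter than $\varepsilon$. So $\alpha_\varepsilon$ is locally a finite sum of forms $F\,dG$ with $F$ and $G$ Lipschitz, and
$$
d\alpha_\varepsilon=p^{-2}\sum\chi_\varepsilon'(l_\nu)\,dl_\nu\wedge d\phi_\nu
$$
as currents. Let $\varepsilon\to0$ and use dominated convergence. \qed

\subsection{Proofs of Theorems~\ref{Thm:currents} and~\ref{Thm:positive}}

\paragraph{Proof of Theorem~\ref{Thm:currents}.}
We treat both parts together, taking $Y=\MM_{g,n}$ in~(i). In~(ii) we may replace $Y$ by a modification: it is an isomorphism outside sets of measure zero, and test forms pull back to it. By resolution of singularities we may therefore assume that $Y$ has a normal crossing divisor $D$, with local equation $y_1\cdots y_r=0$, such that each $t_j$ is locally either identically zero or a unit times a monomial in $y_1,\dots,y_r$.

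{\bf 1. Growth.}

Call a form {\em tame} if it is locally a combination, with bounded measurable coefficients, of exterior products of the forms
$$
|y_k|^{-3/4}dy_k,\ \ |y_k|^{-3/4}d\bar y_k\quad(k\le r),\qquad\qquad dy_k,\ \ d\bar y_k\quad(k>r).
$$
Tame forms constitute an algebra. Each differential occurs at most once in a nonzero product, so the coefficients of a tame form are $O(\prod_{k\le r}|y_k|^{-3/2})$. They belong to $L^q$ for $q<4/3$.

If $t_j\not\equiv0$, then $|d\tilde t_j|\lesssim|t_j|^{1/4}|dt_j/t_j|$, so $d\tilde t_j$ is tame. By~(\ref{Eq:Lipschitz}), Lemma~\ref{Lem:gaps} applies locally on $Y\setminus D$, and the differentials of the corners are dominated by $|ds|+|d\tilde t|$. Hence $\alpha_i$ and $\omega_i$ are tame. This proves the assertions on integrability.

{\bf 2. Transgression on $Y\setminus D$.}

Choose a smooth Hermitian metric on $\L_i$ and write $\|d\xi_i\|=e^{-k_i}$. The smooth form $\gamma_i=dd^ck_i$ represents $c_1(\L_i)$. Multiplying the frame $d\xi_i$ by a holomorphic unit $G$ adds $\frac{p_i}{2\pi}\arg G$ to every corner. It therefore adds $\frac1{2\pi}d\arg G$ to $\alpha_i$, and it subtracts the same form from $d^ck_i$. Thus $\beta_i=\alpha_i+d^ck_i$ is a globally defined tame form. By Lemma~\ref{Lem:gaps}, $d\beta_i=\gamma_i-\omega_i$ on $Y\setminus D$; in particular $\omega_i$ is closed there.

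The Leibniz rule holds for locally bounded forms whose exterior derivatives are locally bounded, as one sees by mollification. Replacing the factors one at a time, we get on $Y\setminus D$
\begin{equation}\label{Eq:transgression}
\gamma_1^{d_1}\cdots\gamma_n^{d_n}-\omega_1^{d_1}\cdots\omega_n^{d_n}=d\beta .
\end{equation}
Here $\beta$ is a sum of products of the $\beta_i$, $\gamma_i$ and $\omega_i$, and so is tame.

{\bf 3. The divisor contributes nothing.}

Let $\chi$ be smooth, equal to $0$ on $[0,1]$ and to $1$ on $[2,\infty)$. Multiply a test form supported in a chart by $\Theta_\varepsilon=\prod_{k\le r}\chi(|y_k|/\varepsilon)$. Each term of $d\Theta_\varepsilon$ contains $dy_k$ or $d\bar y_k$ for some $k$, with a coefficient $O(1/\varepsilon)$ supported in $|y_k|\asymp\varepsilon$. In its product with $\beta$, the factor $|y_k|^{-3/4}$ can occur only once. Hence
$$
\|d\Theta_\varepsilon\wedge\beta\|_{L^1}\lesssim\varepsilon^{-1}\varepsilon^{-3/4}\varepsilon^2\longrightarrow0 .
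$$
So~(\ref{Eq:transgression}) is an identity of currents on $Y$. \qed

\paragraph{Proof of Theorem~\ref{Thm:positive}.}
By Proposition~\ref{Prop:first} and Theorem~\ref{Thm:moduli}(i), the gradient of $U$ is locally Lipschitz on $B^*$. So $dd^cU$ is a locally bounded form on $B^*$ and can be computed almost everywhere. The generic set has full measure by Lemma~\ref{Lem:generic}. On it, $dd^cU=\sum p_i^2\omega_i$ is real analytic and positive by Propositions~\ref{Prop:first} and~\ref{Prop:Levi}. Hence $U$ is plurisubharmonic on $B^*$. Being continuous, it is plurisubharmonic on $B$. Since $U$ is bounded, the current $dd^cU$ has no mass on the divisor $B\setminus B^*$ (see~\cite{Demailly}, Chapters~I and~III, for these two facts). Thus the identity holds on $B$. \qed

\bigskip

Keel~\cite{Keel} showed that in characteristic zero the bundles $\L_i$ are in general not semiample. The uniformity in $\p$ of Theorem~\ref{Thm:moduli} provides an analytic substitute.

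\begin{corollary}
Each $\L_i$ has a Hermitian metric on $\MM_{g,n}$ that is $\frac12$-H\"older and has semipositive curvature current.
\end{corollary}

\paragraph{Proof.}
The function $U-\sum_jp_j^2k_j$ is globally defined. Normalize it to vanish at a fixed point, and let $\p\in(0,1]^n$ tend to the $i$th basis vector. By Theorem~\ref{Thm:moduli}(ii), a subsequence converges uniformly to a $\frac12$-H\"older function $F$. The local weights $k_i+F$ are plurisubharmonic by Theorem~\ref{Thm:positive}. \qed

\section{The estimates are optimal}\label{Sec:sharp}

\subsection{A node with two simple poles}

We keep the notation $a,b,c$ of~(\ref{Eq:Laurent}) for the Laurent coefficients on a neck of a smooth fiber.

\begin{lemma}\label{Lem:lower}
For every $b_0>0$ there is a constant $K$ such that the inequalities $|b|\ge b_0$ and $|a|^3\ge K|t|$ imply $|c|\ge K^{-1}|at|^{1/2}$.
\end{lemma}

\paragraph{Proof.}
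Otherwise there is a sequence with $|b|\ge b_0$, $t/a^3\to0$ and $c/|at|^{1/2}\to0$. Substitute $z=(bt/a)^{1/2}\zeta$. After division by $|abt|^{1/2}$, the error term of~(\ref{Eq:Laurent}) is $O(|bt/a^3|^{1/2}+|at/b^3|^{1/2})$ on compact subsets of $\C^*$. Thus, along a subsequence,
$$
|abt|^{-1/2}\varphi\longrightarrow e^{\ii\vartheta}\Bigl(\zeta+\frac1\zeta\Bigr)\frac{d\zeta^2}{\zeta^2}
$$
for some real $\vartheta$. The zeros $\pm\ii$ of the limit are limits of zeros of $\varphi$. By~(\ref{Eq:real}), the square root of the limit has real integrals over both halves of the unit circle joining $\ii$ and $-\ii$. But $\zeta+1/\zeta$ is positive on one half and negative on the other. So these integrals are nonzero and their ratio is purely imaginary, a contradiction. \qed

\subsection{A node with one simple pole}

\begin{lemma}\label{Lem:curve}
Under the hypotheses of Theorem~\ref{Thm:sharp}, there is a stable curve with exactly one node, with branches $Q$ and $Q'$, that has the following properties. Its Strebel differential has a simple pole at $Q'$ and is regular and nonzero at $Q$. On the component of the normalization containing $Q$ it has at least one zero, and all its zeros there are simple.
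\end{lemma}

\paragraph{Proof.}
Let $(g',n')$ be a stable type with $n'\ge1$, and fix perimeters. We claim that, for almost every pointed curve $C'$ of this type with an extra point $Q'$, the Strebel differential of $C'\setminus Q'$ has a pole at $Q'$ and only simple zeros. If there is no pole, then it is the Strebel differential of $C'$ and $Q'$ lies on its graph, which is a condition of measure zero. If there is a pole, the edge ending at $Q'$ has the same face on both sides, so the perimeters are independent linear functions of the edge lengths. A multiple zero leaves fewer than $6g'-4+3n'$ edges, hence a cell of dimension less than $\dim_\R\M_{g',n'+1}$. This proves the claim. The same conclusion holds for $(g',n')=(0,2)$ if the two perimeters differ: there must be a pole at $Q'$, and then there is exactly one zero.

If $g\ge1$, apply this to $(g',n')=(g-1,n)$, choose $Q$ inside an edge, and glue $Q$ to $Q'$. This does not change the differential. For $(g,n)=(1,2)$ we need $p_1\ne p_2$.

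If $g=0$, choose three perimeters none of which is the sum of the other two. Such a triple exists among any four numbers $p_1\le p_2\le p_3\le p_4$: if $\{p_1,p_2,p_3\}$ and $\{p_1,p_2,p_4\}$ fail, then $p_3=p_4$ and $\{p_2,p_3,p_4\}$ works. The sphere with these three perimeters has two simple zeros, since a double zero would give a figure eight graph. Choose $Q$ inside one of its edges, and glue it to a point $Q'$ as above on a sphere carrying the other $n-3$ marked points. For $n=5$ we need the two remaining perimeters to differ. \qed

\bigskip

Fix this curve, and let $\varphi_0$ be its differential. Choose a coordinate $z$ centered at $Q$, defined for $|z|<4$, in which $\varphi_0=\lambda^2dz^2$ with a constant $\lambda>0$. Choose the plumbing chart so that one of its coordinates, denoted by $s$, moves $Q$ to the point $z=s$, the coordinate at this branch being $z-s$. We set all coordinates other than $s$ and $t$ equal to zero and write $a(s,t)$, $b(s,t)$, $c(s,t)$. Thus $a(0,0)=0$ and $|b|\asymp1$.

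\begin{lemma}\label{Lem:log}
For small $\sigma>0$, the number $a=a(\ii\sigma,0)$ is nonzero and satisfies
$$
\sigma\lesssim|a|\log(1/|a|).
$$
\end{lemma}

\paragraph{Proof.}
Let $C'$ be the component of the normalization containing $Q$, and let $\varphi_s$ be the Strebel differential on it at the point $(s,0)$. The difference $\varphi_s-\varphi_0$ has at most simple poles. They lie at the marked points, at $z=s$, and at $Q'$ if $Q'\in C'$.

{\bf 1. The $L^1$ norm of $\varphi_s-\varphi_0$ is $O(|a|)$.}

Otherwise, divide $\varphi_s-\varphi_0$ by its norm and pass to a limit along a suitable sequence $s\to0$. We obtain a nonzero differential $\Psi$ with no pole at $Q$. Since the zeros of $\varphi_0$ are simple and $Q'$ is a pole of $\varphi_0$, the form $\Psi/\sqrt{\varphi_0}$ is holomorphic on the double cover of $C'$ defined by $\varphi_0$. Apply~(\ref{Eq:real}) to $\varphi_s$ and $\varphi_0$ along fixed loops avoiding the special points. In the limit we find that all periods of $\Psi/\sqrt{\varphi_0}$ are real. Hence $\Psi=0$, a contradiction.

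{\bf 2. Two computations of a height.}

Let $R$ be the point $z=\ii$, and let $u_s$ be the function $u$ of $\varphi_s$. Then $u_0(R)=\lambda$. Take a fixed loop that starts at $R$, goes once around one simple zero of $\varphi_0$, and returns. It lifts to a path joining the two preimages of $R$, so $2u_s(R)=|\Im\int\sqrt{\varphi_s}|$ along this loop. By Step~1,
$$
u_s(R)=\lambda+O(|a|).
$$
On the other hand, the point $z=s=\ii\sigma$ is a vertex of the graph of $\varphi_s$. Step~1 and the maximum principle give
$$
\varphi_s=\Bigl(\lambda^2+\frac a{z-s}+O(|a|)\Bigr)dz^2,\qquad|z|\le1 .
$$
Integrate the square root along the segment from $\ii\sigma$ to $\ii$. The part where $|z-s|\le2|a|/\lambda^2$ contributes $O(|a|)$. On the rest, the square root is $\pm(\lambda+O(|a|/|z-s|))\,dz$. Therefore
$$
u_s(R)=\lambda(1-\sigma)+O\bigl(|a|\log(1/|a|)\bigr),
$$
where the error term is zero if $a=0$. Comparing the two expressions proves the lemma. \qed

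\subsection{The lower bounds}

We will use the following remark. If a $C^1$ function $F$ on the closed unit disc satisfies $|\nabla F|\ge m$ everywhere, then its oscillation is at least $m/2$. Otherwise $F(y)+\frac m2|y|^2$ would have an interior minimum, at which $|\nabla F|<m$.

\paragraph{Proof of Theorem~\ref{Thm:sharp}.} \

{\bf 1. The differential.}

Let $T$ be a large constant, let $\tau$ be small depending on $T$, and put $\sigma=T\tau^{1/3}\log(1/\tau)$. Lemma~\ref{Lem:log} gives $|a(\ii\sigma,0)|\gtrsim T\tau^{1/3}$, with a constant independent of $T$. Let $e^{-2}\tau\le|t|\le\tau$. By Theorem~\ref{Thm:moduli}(i),
$$
|a(\ii\sigma,t)|\gtrsim T\tau^{1/3},\qquad|a(0,t)|\lesssim\tau^{1/3}.
$$
Lemma~\ref{Lem:lower} gives $|c(\ii\sigma,t)|\gtrsim T^{1/2}\tau^{2/3}$. Lemma~\ref{Lem:c} with $\rho=\tau^{1/3}$ gives $|c(0,t)|\lesssim\tau^{2/3}$.

Recall that $t\,\d U/\d t=-2\pi^2c$. We can therefore fix $T$ so that the function $F(t)=U(\ii\sigma,t)-U(0,t)$ satisfies $|t\,\d F/\d t|\ge\tau^{2/3}$ on this annulus. By the remark, applied in the coordinate $\log t$, the annulus contains points $t,t'$ with $|F(t)-F(t')|\gtrsim\tau^{2/3}$. By the mean value theorem there is a point $s$ between $0$ and $\ii\sigma$ at which
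$$
\Bigl|\frac{\d U}{\d s}(s,t)-\frac{\d U}{\d s}(s,t')\Bigr|\gtrsim\frac{\tau^{2/3}}\sigma\asymp\kappa(\tau).
$$
Since $\d U/\d s$ is a coordinate of $\varphi$ in a holomorphic frame and $|t-t'|\le2\tau$, this is the required bound.

{\bf 2. The potential and the form.}

Now fix a small $\sigma>0$. At the boundary point $(\ii\sigma,0)$ both $a$ and $b$ are nonzero. By Lemma~\ref{Lem:lower},
\begin{equation}\label{Eq:gradient}
|\d U/\d t|\gtrsim|t|^{-1/2}
\end{equation}
in a full neighborhood of this point in $B$, for $t\ne0$. The remark shows that the oscillation of $U$ on the disc $|t|\le\tau$ is $\gtrsim\tau^{1/2}$.

Suppose that $\sum p_i^2\omega_i=dd^cU$ belongs to $L^{4/3}$. For almost all values of the other coordinates, the Laplacian of $U$ in the variable $t$ then belongs to $L^{4/3}$. The Calder\'on--Zygmund and Sobolev inequalities in the plane imply that $\d U/\d t\in L^4$ near $t=0$. This contradicts~(\ref{Eq:gradient}).

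{\bf 3. The graph.}

Keep the same $s=\ii\sigma$ and let $t\to0$. On the set of graphs of smooth curves, the length of the shortest cycle is $1$-Lipschitz. It tends to zero along a path leaving this set, since contracting a forest gives again the graph of a smooth curve. Thus the distance from $h(s,t)$ to $h(s,0)$ is at least the length of the shortest cycle of $h(s,t)$.

A cycle cannot lie in a disc without marked points, because it would enclose a face. So its diameter in the model metric is $\gtrsim1$. Hence a part of it of model length $\gtrsim1$ lies outside the discs of a small fixed radius around the zeros. Outside these discs we have $|\varphi|\gtrsim|t|^{1/2}$. Indeed, where $z$ and $w$ are small this follows from~(\ref{Eq:Laurent}), since $|a|\asymp|b|\asymp1$ and $|c|\lesssim|t|^{1/2}$. Elsewhere it follows from the convergence of $\varphi$ to a differential that does not vanish identically on any component. Therefore every cycle has flat length $\gtrsim|t|^{1/4}$. \qed

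\end{document}
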